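# Stationary distributions of McKean–Vlasov SDEs: a degree criterion with critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an existence theorem for stationary distributions of McKean–Vlasov SDEs that combines a Brouwer degree with a Lyapunov inequality integrated against the law itself. The coefficients need only be continuous where the noise degenerates. Elsewhere the diffusion may be merely measurable and the drift may lie in $L^d_{\rm loc}$, and the exponent $d$ is optimal. The theorem contains the main existence theorems of Zhang and of Hua, Wang and Xie. It also produces stationary distributions near saddles and sources, without gradient or order structure.

## 1. Known results and what is new

Consider on $\mathbb R^d$ the equation
$$dX_t=b(X_t,\mathscr L_{X_t})\,dt+\sigma(X_t,\mathscr L_{X_t})\,dW_t. \tag{1}$$
A probability measure $\mu$ is *stationary* if (1) has a weak solution with $\mathscr L_{X_t}=\mu$ for all $t\ge0$. The *equation frozen at $\mu$* is (1) with $\mathscr L_{X_t}$ replaced by $\mu$.

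**Existence.** Zhang [Z] applied Schauder's theorem to the map sending $\mu$ to the invariant law of the frozen equation. He assumed locally Lipschitz coefficients, non-degenerate noise and pointwise dissipativity. He also allowed an additional drift that is uniformly locally in $L^p$, $p>d$, when $\sigma$ is Sobolev regular. Related fixed point arguments appear in [BRS], in [BSY] (Kakutani's theorem, delay equations) and in [BW] (jumps).

The strongest result of this type that I know is due to Hua, Wang and Xie [HWX]. They need a pointwise Lyapunov inequality on only one moment ball. Their $\sigma$ is non-degenerate and locally Hölder. Their drift is locally Hölder or, when $\sigma$ does not depend on the law, in $L^p_{\rm loc}$ with $p>d$.

**Multiplicity.** For gradient systems, explicit densities give detailed results [D, HT, A]. For general systems, [Z] finds one stationary distribution in each trapping region around a well. Liu, Qu, Yao and Zhi [LQYZ] obtain the intermediate ones for cooperative systems with non-degenerate noise.

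**New results.** Theorem 1 has the following consequences.

1. *A degree replaces the trapping region.* Stationary distributions are found near zeros of $z\mapsto b(z,\delta_z)$ of any nonzero index. This holds in every dimension, with no gradient, symmetry or cooperativity assumption (Corollaries 9 and 10).
2. *The regularity assumptions are much weaker.* Zhang's existence theorem holds without Lipschitz continuity, non-degeneracy or a growth bound on $b$. His singular theorem holds at the endpoint $p=d$ with measurable, law-dependent $\sigma$, and it fails for $p<d$ (Section 5).
3. *The Lyapunov inequality is needed only after integration against $\mu$, on a single level set.* The Lyapunov function may depend on $\mu$ arbitrarily. The main existence theorem of [HWX] follows (Section 5.2).
4. *The noise threshold has the optimal order.* The double well with coupling $\theta$ has three stationary distributions whenever $\|\sigma\|_\infty^2\le(\theta-1)/3$ (Corollary 11). The criterion in [Z] gives two for non-constant $\sigma$, and needs $\|\sigma\|_\infty^2<3/8$ however large $\theta$ is.

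Integrated Lyapunov conditions are not new in themselves. They appear in [HSS], and in kinetic theory they give steady states of well-posed evolutions [GPV]. I also recall work of Embarek and Shatilovich that uses an integral condition for stationary nonlinear Kolmogorov equations, which I have not been able to consult. This paper does not treat jumps, delays, or law dependence that is continuous only in total variation.

## 2. The main theorem

Let $\mathcal P$ be the space of probability measures on $\mathbb R^d$, with the weak topology. For $\nu\in\mathcal P$, write $m_\nu$ for its mean, $\|\nu\|_p=\nu(|\cdot|^p)^{1/p}$, and $\tau_z\nu$ for its image under $u\mapsto z+u$. Let $\mathcal P_p=\{\|\nu\|_p<\infty\}$. Matrices carry the Hilbert–Schmidt norm. Put
$$a=\sigma\sigma^*,\qquad L_\mu f=\tfrac12a(\cdot,\mu):\nabla^2f+b(\cdot,\mu)\cdot\nabla f .$$
Finally, $d'=d/(d-1)\in(1,\infty]$ and $\|g\|_{\tilde L^d}=\sup_y\|g\|_{L^d(B_1(y))}$.

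### Regularity

Fix an open set $O\subseteq\mathbb R^d$, possibly empty. Call $\mu$ *admissible* if its restriction to $O$ has a density in $L^{d'}_{\rm loc}(O)$. Write $\mu_n\Rightarrow\mu$ if $\mu_n\to\mu$ weakly and the $\mu_n$ have densities on $O$ that are bounded in $L^{d'}_{\rm loc}(O)$. The limit is then admissible.

The coefficients are *regular on* $\mathcal T\subset\mathcal P$ if they are Borel in $x$ and satisfy the following two conditions.

**(R1)** For each compact $Q\subset O$ there is $\delta>0$ with $\delta I\le a\le\delta^{-1}I$ on $Q\times\mathcal T$, and $\{|b(\cdot,\mu)|^d\}_{\mu\in\mathcal T}$ is uniformly integrable on $Q$. Each $x\notin O$ has a neighbourhood $N$ such that $a,b$ are bounded on $N\times\mathcal T$.

**(R2)** If $\mu_n\Rightarrow\mu$ in $\mathcal T$, then $(a,b)(\cdot,\mu_n)\to(a,b)(\cdot,\mu)$ locally in Lebesgue measure on $O$, and $(a,b)(x_n,\mu_n)\to(a,b)(x,\mu)$ whenever $x_n\to x\notin O$.

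For $O=\emptyset$ and compact $\mathcal T$ this is just joint continuity. For $O=\mathbb R^d$ no continuity in $x$ is required. If $\mu\in\mathcal T$ is admissible, then $a(\cdot,\mu),b(\cdot,\mu)\in L^1_{\rm loc}(\mu)$.

### Degree and Lyapunov conditions

A *gauge* is a convex function $\Phi:\mathcal P\to[0,\infty]$ such that:

- $\Phi$ is finite and continuous on each $\mathcal P(\bar B_R)$;
- $\Phi(\delta_0)<1$;
- $\mathcal K=\{\Phi\le1\}$ is compact.

An example is $\Phi(\nu)=\|\nu\|_p^p/M^p$. We look for $\mu=\tau_z\nu$ with $\nu\in\mathcal K$ and with the centre $z$ in a set $Z$.

**(D)** Either $Z=\{z_0\}$ and $G\equiv0$ (*fixed centre*), or $Z=\bar D$ for a bounded open $D\subset\mathbb R^d$ and $G:Z\times\mathcal K\to\mathbb R^d$ is a continuous map with
$$G\ne0\ \text{ on }\partial D\times\mathcal K,\qquad \deg(G(\cdot,\delta_0),D,0)\ne0 .$$

**(L)** For every $\varepsilon>0$ there is $R_\varepsilon$ with the following property. Suppose that $z\in Z$, $\nu$ has compact support, $\Phi(\nu)=1$, $G(z,\nu)=0$, and $\mu=\tau_z\nu$ is admissible. Then there is $V\in C^2(\mathbb R^d)$ with
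$$V(z)=0,\qquad V\ge0\text{ outside }B_{R_\varepsilon}(z),\qquad \mu(V)>0,\qquad \int L_\mu V\,d\mu\le\varepsilon\,\mu(V).$$

The function $V$ may depend on $(\varepsilon,z,\nu)$ in any way. For example, (L) holds if $\int L_\mu|\cdot-z|^2\,d\mu\le0$ for all such pairs $(z,\nu)$.

**Theorem 1.** *Assume (D) and (L), and let the coefficients be regular on $\mathcal T=\{\tau_z\nu:z\in Z,\ \nu\in\mathcal K\}$. Then there are $(z,\nu)\in Z\times\mathcal K$ and $c\ge0$ such that $G(z,\nu)=0$, the measure $\mu=\tau_z\nu$ is admissible, and*
$$\int L_\mu f\,d\mu=-c\,f(z),\qquad f\in C_c^2(\mathbb R^d). \tag{2}$$
*Moreover, $c=0$ and $\mu$ is a stationary distribution of (1) in each of the following cases:*

*(i) no weak solution of the equation frozen at $\mu$ explodes;*

*(ii) $a(\cdot,\mu),b(\cdot,\mu)\in L^1(\mu)$.*

Condition (i) is qualitative. By Khasminskii's test, it holds if $L_\mu U\le C_\mu(1+U)$ for some $C^2$ function $U\ge0$ tending to infinity.

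## 3. Five lemmas

Throughout, $\varphi_n$ is the standard mollifier supported in $\bar B_{1/n}$.

**Lemma 2.** *Let $E$ be a compact convex subset of a Hilbert space, let $e_0\in E$, and let $D\subset\mathbb R^d$ be bounded and open. Let $\Gamma:\bar D\times E\to\mathbb R^d$ be continuous and nonzero on $\partial D\times E$, with $\deg(\Gamma(\cdot,e_0),D,0)\ne0$. Let $S:\bar D\times E\rightrightarrows E$ have closed graph and nonempty convex values. Then some $(z,e)$ satisfies $\Gamma(z,e)=0$ and $e\in S(z,e)$.*

*Proof.* By Cellina's approximate selection theorem [AC], there are continuous maps $\bar D\times E\to E$ whose graphs lie arbitrarily close to the graph of $S$. By compactness, we may therefore assume that $S$ is single-valued and continuous.

Let $P$ be the metric projection onto $E$, and let $B$ be an open ball containing $E$. On $\bar D\times\bar B$ define
$$H_s(z,e)=\Big(\Gamma\big(z,e_0+s(Pe-e_0)\big),\ e-e_0-s\big(S(z,Pe)-e_0\big)\Big),\qquad s\in[0,1].$$
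This is a homotopy of compact perturbations of the identity, and all its zeros lie in $D\times E$. By the product formula, $H_0$ has Leray–Schauder degree $\deg(\Gamma(\cdot,e_0),D,0)\ne0$. Hence $H_1$ has a zero. ∎

The next two lemmas are forms of the Aleksandrov–Krylov estimate; compare [BKRS, §1.5]. The first uses the familiar transport argument for the isoperimetric inequality. Let $\mathcal U$ be the set of smooth convex functions on $\mathbb R^d$ with $|\nabla u|\le1$.

**Lemma 3.** *Let $\eta$ be a finite measure with compact support, and let $a\ge0$ be a bounded Borel matrix field. Suppose that $A=\sup_{u\in\mathcal U}\int a:\nabla^2u\,d\eta$ is finite. Then $(\det a)^{1/d}\eta$ has a density with $L^{d'}$ norm at most $C_dA$.*

*Proof.* Let $0\le g\in C_c$ with $\int g^d\,dx=|B_1|$. By the theorems of Brenier and McCann [V, Theorems 2.12 and 4.8], there is a convex $u_0$ whose gradient pushes $g^d\,dx$ to Lebesgue measure on $B_1$. The absolutely continuous part of its Hessian satisfies $\det\nabla^2_{ac}u_0=g^d$ a.e. on $\{g>0\}$. Since the target is $B_1$, we can take $u_0$ to be $1$-Lipschitz on $\mathbb R^d$.

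Then $u=u_0*\varphi_n\in\mathcal U$ and $\nabla^2u\ge(\nabla^2_{ac}u_0)*\varphi_n$. The arithmetic–geometric mean inequality and the concavity of $\det^{1/d}$ give
$$a:\nabla^2u\ \ge\ d\,(\det a)^{1/d}\,(g*\varphi_n).$$
Integrate and let $n\to\infty$ to obtain $\int g(\det a)^{1/d}d\eta\le A/d$. The claim follows by duality. ∎

**Lemma 4.** *Let $U$ be open and $\ell\ge0$. Put $\rho=\min(1,\operatorname{dist}(\cdot,U^c))$ and $w=\rho\,(1+|x|)^\ell$. Let $\mu\in\mathcal P$ and $L=\frac12a:\nabla^2+b\cdot\nabla$, with $a\ge 0$ locally bounded and $b\in L^1_{\rm loc}(\mu)$. Assume one of the following:*

*(a) $\int Lf\,d\mu\ge0$ for all $0\le f\in C_c^2(U)$;*

*(b) for some $z$, $\int Lf\,d\mu\ge-\int|f|\,d\mu$ for all $f\in C_c^2(U)$ with $f(z)=0$.*

*Then, for Borel $g\ge0$,*
$$\int_Uw\,g\,(\det a)^{1/d}d\mu\le C_{d,\ell}\,\|g\|_{\tilde L^d}\int_Uw\Big(1+\frac{|a|}\rho+|b|\Big)d\mu .$$

*Proof.* Fix $y\in U$ and put $r=\rho(y)/4$. Choose $\zeta\in C_c^\infty(B_{2r}(y))$ with $1_{B_r(y)}\le\zeta\le1$ and $|\nabla^j\zeta|\le Cr^{-j}$ for $j=1,2$.

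Given $u\in\mathcal U$, let $u_*=u(z)$ if we are in case (b) and $z\in B_{2r}(y)$. Otherwise let $u_*=\max_{\bar B_{2r}(y)}u$. Then $f=\zeta(u_*-u)$ is an allowed test function, and $|u_*-u|\le4r\le1$ on $B_{2r}(y)$. Expanding $Lf$ gives
$$\int\zeta\,a:\nabla^2u\,d\mu\le C\int_{B_{2r}(y)}\Big(1+\frac{|a|}r+|b|\Big)d\mu .$$
By Lemma 3 applied to $\zeta\mu$, the integral $\int_{B_r(y)}g(\det a)^{1/d}d\mu$ is at most $C\|g\|_{\tilde L^d}$ times the right side.

By Vitali's lemma, $U$ is covered by countably many such balls $B_{r_j}(y_j)$ with the $B_{r_j/5}(y_j)$ disjoint. On $B_{2r_j}(y_j)$, $\rho$ is comparable to $r_j$ and $w$ is comparable to $w(y_j)$. In particular the doubled balls have bounded overlap. Multiply by $w(y_j)$ and sum. ∎

**Lemma 5.** *Let $\mu_n\Rightarrow\mu$, and let $\psi_n,\psi$ be Borel functions with $\psi_n\to\psi$ in $L^d_{\rm loc}(O)$. Suppose that $\psi_n(x_n)\to\psi(x)$ and $\psi(x_n)\to\psi(x)$ whenever $x_n\to x\notin O$. Then $\int h\psi_n\,d\mu_n\to\int h\psi\,d\mu$ for all $h\in C_c(\mathbb R^d)$.*

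*Proof.* Subtracting a continuous extension of $\psi|_{O^c}$, we may assume that $\psi=0$ on $O^c$. Given $\varepsilon>0$, compactness gives an open set $N\supset O^c\cap\operatorname{supp}h$ on which $|\psi|,|\psi_n|\le\varepsilon$ for large $n$.

Write $h=h_1+h_2$ with $h_1\in C_c(N)$, $|h_1|\le|h|$ and $h_2\in C_c(O)$. The integrals containing $h_1$ are at most $\varepsilon\|h\|_\infty$ in absolute value. Those containing $h_2$ converge, because the densities converge weakly* in $L^{d'}$ on compact subsets of $O$. ∎

We use Trevisan's superposition principle [T, Theorem 2.5] in the following form. *Let $\sigma,b$ be Borel and $\mu$ a probability measure with $\int(|\sigma|^2+|b|)\,d\mu<\infty$ and $\int Lf\,d\mu=0$ for all $f\in C_c^2$. Then the SDE has a weak solution all of whose marginals equal $\mu$.* The cited theorem solves the martingale problem on bounded time intervals. These solutions can be concatenated because the marginals are constant.

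**Lemma 6.** *Suppose that $a(\cdot,\mu),b(\cdot,\mu)\in L^1_{\rm loc}(\mu)$ and that (2) holds with $c\ge0$. Under (i) or (ii), $c=0$ and $\mu$ is stationary.*

*Proof.* Under (ii), test (2) with $\zeta(x/j)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$. Letting $j\to\infty$ gives $c=0$, and the superposition principle applies.

Assume (i). Translate so that $z=0$, and write $L=L_\mu$. We compactify $\mathbb R^d$ and add a path leading from infinity back to $0$.

Choose $\zeta_j\in C_c^\infty$ with $1_{B_j}\le\zeta_j\le1$, and set $\Psi_j(x)=\zeta_j(x)(x,1)\in\mathbb R^{d+1}$. Choose $\epsilon_j>0$ with $\sum\epsilon_j=1$ and
$$\sum_j\epsilon_j\big(\|\Psi_j\|_\infty+\|L\Psi_j\|_{L^1(\mu)}+\|\nabla\Psi_j\,\sigma\|_{L^2(\mu)}\big)<\infty .$$
The map $\Psi=\sum\epsilon_j\Psi_j$ is smooth, tends to $0$ at infinity, and has positive last coordinate. It has the smooth left inverse $\pi(y',y'')=y'/y''$.

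Let $\Sigma=\Psi(\mathbb R^d)$, $e=\Psi(0)=(0,1)$ and $I=\{se:0<s<1\}$. The set $\Sigma\cup\{0\}$ is compact and disjoint from $I$.

Let $h\in C_c^2(\mathbb R^{d+1})$. Apply (2) to $h(\sum_{j\le n}\epsilon_j\Psi_j)-h(0)$ and let $n\to\infty$. This gives
$$\int L(h\circ\Psi)\,d\mu=-c\,\big(h(e)-h(0)\big).$$
Define coefficients $(\hat b,\hat\sigma)$ on $\mathbb R^{d+1}$ to be $(L\Psi,\nabla\Psi\,\sigma)\circ\pi$ on $\Sigma$, $(e,0)$ on $I$, and $0$ elsewhere. By the last identity,
$$\hat\mu=\frac{\Psi_\#\mu+c\,\mathrm{Leb}_I}{1+c}$$
solves the stationary equation for these coefficients, and $|\hat\sigma|^2+|\hat b|\in L^1(\hat\mu)$. So there is a continuous weak solution $Y$ with all marginals equal to $\hat\mu$. It stays in the compact set $\Sigma\cup\{0\}\cup I$.

The segment $I$ is relatively open in this set, and $dY=e\,dt$ during any time interval spent in $I$. Thus $Y$ can enter $I$ only through $0$, and it leaves through $e\in\Sigma$. Since $\hat\mu(\{0\})=0$, we have $Y_\tau\in\Sigma$ at some time $\tau\le1$ determined by $Y_0$.

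From time $\tau$ until its next visit to $0$, $Y$ stays in $\Sigma$. By Itô's formula, $\pi(Y)$ solves the frozen equation during this time. A visit to $0$ would be an explosion, so none occurs.

Hence $Y_1\in\Sigma$ almost surely, which forces $c=0$. Then $\tau=0$, and $\pi(Y)$ is a solution with all marginals equal to $\mu$. ∎

## 4. Proof of Theorem 1

We first construct equilibria of an auxiliary dynamics. It restarts at $z$ on reaching $\partial B_R(z)$, and also at a rate $\lambda$ chosen to keep $\Phi\le1$. Condition (L) will force $\lambda\to0$ as $R\to\infty$.

We record a consequence of (R1), obtained by covering with finitely many balls. For each compact $Q\subset\mathbb R^d$, the matrix $a$ is bounded on $Q\times\mathcal T$. Moreover, for each $\varepsilon>0$ there is $N_\varepsilon$ such that, for every $\mu\in\mathcal T$,
$$|b|\le N_\varepsilon+g\,(\det a)^{1/d}\quad\text{on }Q,\qquad\text{for some }g\ge0\text{ with }\|g\|_{L^d}\le\varepsilon. \tag{3}$$
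The same holds for $(a*\varphi_n,b*\varphi_n)$, uniformly in large $n$.

### Step 1. A mollified problem in a ball

Fix $R\ge1$. By continuity of $\Phi$, there is $\nu_*\in\mathcal P(\bar B_1)$ with bounded density and $\Phi(\nu_*)<1$. For compactly supported $\nu$, set
$$\Pi\nu=\vartheta\nu+(1-\vartheta)\nu_*,\qquad \vartheta=\frac{1-\Phi(\nu_*)}{\max(1,\Phi(\nu))-\Phi(\nu_*)} .$$
By convexity, $\Pi\nu\in\mathcal K$. The map $\Pi$ is continuous on $\mathcal P(\bar B_{R+1})$, and $\Pi\nu=\nu$ if $\Phi(\nu)\le1$.

For $(z,\nu)\in Z\times\mathcal P(\bar B_R)$, put $J_n(z,\nu)=\tau_z\Pi(\nu*\varphi_n)\in\mathcal T$. Let $L^n_{z,\nu}$ be the operator with coefficients $(a,b)(\cdot,J_n(z,\nu))*\varphi_n$.

For fixed $n$, the map $J_n$ is weakly continuous and its values have uniformly bounded densities. By (R1) and (R2), the map $(z,\nu)\mapsto(a,b)(\cdot,J_n(z,\nu))$ is therefore continuous into $L^d_{\rm loc}(\mathbb R^d)$. So the coefficients of $L^n_{z,\nu}$ are jointly continuous in $(x,z,\nu)$.

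Write $f^z=f(\cdot-z)$ and introduce the convex cone
$$\mathcal C_R=\{f\in C^2(\mathbb R^d):f\ge f(0)\text{ on }\partial B_R\}.$$
For $t\in[0,1]$, let $S(z,\nu,t)$ be the set of $\eta\in\mathcal P(\bar B_R)$ such that $\eta(Af)\ge0$ for all $f\in\mathcal C_R$, where
$$Af(u)=t\,(L^n_{z,\nu}f^z)(z+u)+(1-t)\big(f(0)-f(u)\big).$$
The correspondence $S$ has convex values and closed graph.

Its values are nonempty, by a separation argument of the kind used for Markov chains in [HS]. Every $f\in\mathcal C_R$ attains its minimum over $\bar B_R$ at an interior point, and $Af\ge0$ there. Thus the convex cone $A\mathcal C_R\subset C(\bar B_R)$ misses the open cone of strictly negative functions. The Hahn–Banach theorem gives a nonzero positive measure that is nonnegative on $A\mathcal C_R$, and we normalize it.

Let $T(\nu)$ be $\{1\}$, $[0,1]$ or $\{0\}$ according as $\Phi(\nu)<1$, $\Phi(\nu)=1$ or $\Phi(\nu)>1$. The set $E=\mathcal P(\bar B_R)\times[0,1]$ embeds affinely as a compact convex subset of $\ell^2$. Apply Lemma 2 to $S\times T$, with $\Gamma(z,\nu,t)=G(z,\Pi\nu)$ and $e_0=(\delta_0,0)$. For a fixed centre, use the Kakutani–Fan–Glicksberg theorem instead. We obtain
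$$\nu_n\in S(z_n,\nu_n,t_n),\qquad t_n\in T(\nu_n),\qquad G(z_n,\Pi\nu_n)=0 .$$

If $t_n=0$, testing with $|u|^2$ gives $\nu_n=\delta_0$, and then $t_n=1$, a contradiction. Hence $t_n>0$. It follows that $\Phi(\nu_n)\le1$ and $G(z_n,\nu_n)=0$.

Set $\lambda_n=(1-t_n)/t_n$ and $\mu_n=\tau_{z_n}\nu_n$. Write $L^n=L^n_{z_n,\nu_n}$, with coefficients $a_n,b_n$. Then $\lambda_n=0$ unless $\Phi(\nu_n)=1$, and
$$\int L^nf^{z_n}\,d\mu_n\ge\lambda_n\big(\nu_n(f)-f(0)\big),\qquad f\in\mathcal C_R. \tag{4}$$

### Step 2. Removing the mollification

In this step, constants $C$ may depend on $R$ but not on $n$ or $\varepsilon$. Let $\beta_n=\int|b_n|\,d\mu_n$, which is finite.

The compact set $\{\nu\in\mathcal P(\bar B_R):\Phi(\nu)=1\}$ does not contain $\delta_0$, so $\|\nu\|_2$ is bounded away from zero on it. Taking $f=|x|^2$ in (4) therefore gives
$$\lambda_n\le C(1+\beta_n).$$

For $u\in\mathcal U$, the function $f=u(0)-u+|x|^2/R$ belongs to $\mathcal C_R$. On $\bar B_R$ it satisfies $f\ge-R$ and $|\nabla f|\le3$. So (4) gives $\int a_n:\nabla^2u^{z_n}\,d\mu_n\le C(1+\beta_n)$. By Lemma 3,
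$$\|(\det a_n)^{1/d}\mu_n\|_{L^{d'}}\le C(1+\beta_n). \tag{5}$$
Together with (3), this yields $\beta_n\le N_\varepsilon+C\varepsilon(1+\beta_n)$ for large $n$. Choosing $\varepsilon$ small shows that $\beta_n$, $\lambda_n$ and the norms in (5) are bounded.

Pass to a subsequence with $(z_n,\nu_n,\lambda_n)\to(z_R,\nu_R,\lambda_R)$, and put $\mu_R=\tau_{z_R}\nu_R$. Since $\det a_n$ is uniformly bounded below on compact subsets of $O$, (5) gives $\mu_n\Rightarrow\mu_R$. Convolution preserves the local density bounds and $\Pi\nu_R=\nu_R$, so also $J_n(z_n,\nu_n)\Rightarrow\mu_R$.

By (R1) and (R2), the coefficients $(a,b)(\cdot,J_n(z_n,\nu_n))$ converge to $(a,b)(\cdot,\mu_R)$ in the sense required by Lemma 5. The same is then true of their mollifications $(a_n,b_n)$. Passing to the limit in (4),
$$\int L_{\mu_R}f^{z_R}\,d\mu_R\ge\lambda_R\big(\nu_R(f)-f(0)\big),\qquad f\in\mathcal C_R. \tag{6}$$
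Here $\mu_R$ is admissible and compactly supported, $\nu_R\in\mathcal K$, and $G(z_R,\nu_R)=0$. Also $\lambda_R=0$ unless $\Phi(\nu_R)=1$.

### Step 3. Removing the ball

Let $R\ge R_\varepsilon$. If $\lambda_R>0$, condition (L) supplies a function $V$, and $V(z_R+\cdot)\in\mathcal C_R$. Then (6) gives $\lambda_R\,\mu_R(V)\le\varepsilon\,\mu_R(V)$. Hence $\lambda_R\to0$ as $R\to\infty$.

Inequality (6) also implies
$$\int L_{\mu_R}f\,d\mu_R\ge\lambda_R\,\mu_R(f)\qquad\text{for }f\in C_c^2(B_R(z_R))\text{ with }f(z_R)\le0. \tag{7}$$
Fix $s$. For large $R$, Lemma 4(b) therefore applies with $U=B_s$ and $\ell=0$. Combined with (3), it gives
$$\int_U\rho\,|b(\cdot,\mu_R)|\,d\mu_R\le N_\varepsilon+C_d\,\varepsilon\Big(C_s+\int_U\rho\,|b(\cdot,\mu_R)|\,d\mu_R\Big).$$
The integral is finite by admissibility, so it is bounded in $R$. A second use of Lemma 4 shows that the densities of $\mu_R$ are bounded in $L^{d'}_{\rm loc}(O)$ as $R\to\infty$.

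By compactness, $(z_R,\nu_R)\to(z,\nu)\in Z\times\mathcal K$ along a sequence $R\to\infty$. Then $G(z,\nu)=0$ and $\mu_R\Rightarrow\mu=\tau_z\nu$.

By (7) and Lemma 5, $\int L_\mu f\,d\mu\ge0$ for every $f\in C_c^2$ with $f(z)<0$. A linear functional with this property has the form $-cf(z)$ with $c\ge0$. This proves (2), and Lemma 6 completes the proof. ∎

## 5. Existence

**Corollary 7.** *Let $H\ge0$ be continuous and tend to infinity. Suppose that the coefficients are regular on $\{\mu(H)\le M\}$ and that the corresponding frozen equations do not explode. Let $V\in C^2$ attain its infimum, with $H<M$ at every minimizer. Assume that*
$$\int L_\mu V\,d\mu\le0\quad\text{for all compactly supported admissible }\mu\text{ with }\mu(H)=M.$$
*Then (1) has a stationary distribution with $\mu(H)\le M$.*

*Proof.* Take a minimizer $z_0$ as fixed centre, and let $\Phi(\nu)=(\tau_{z_0}\nu)(H)/M$. A measure with $\mu(H)=M$ is not concentrated on the minimizers of $V$. So $V-V(z_0)$ verifies (L). ∎

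For example, let $b=-x-\beta m_\mu+h(x,\mu)$, with $h,\sigma$ bounded and continuous. The corollary applies with $V=H=|x|^2$ for every $\beta\ge0$. In contrast, invariant laws of the frozen equation have mean $-\beta m_\mu+O(1)$. For $\beta>1$, no large ball of $\mathcal P_p$, $p\geq1$, is invariant under the frozen map.

### 5.1. Zhang's existence theorem

Let $0\le r_1\le r_2$, $0<r_3\le1+r_1$, $p=1+r_2$ and $q=2+r_2-r_1$. The hypotheses of [Z] imply
$$2\langle b,x\rangle+|\sigma|^2\le-C_1|x|^{1+r_1}+C_2+C_3\|\mu\|_p^{r_3},\qquad |\sigma|^2\le C_4|x|^{1+r_1}+C_5\|\mu\|_p^{r_3}+C_6 .$$
They also require $A:=C_1-(q-2)C_4>0$, and $A':=C_3+(q-2)C_5<A$ if $r_3=1+r_1$.

The first inequality excludes explosion. For $\|\mu\|_p=M$, Hölder's inequality gives
$$\frac2q\int L_\mu|x|^q\,d\mu\le-AM^p+CM^{q-2}+A'M^{q-2+r_3},$$
which is negative for large $M$. So Corollary 7 gives Zhang's conclusion for all coefficients that are regular on balls of $\mathcal P_p$. His Lipschitz condition, non-degeneracy condition and growth bound on $b$ are not needed.

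### 5.2. The theorem of Hua, Wang and Xie

In [HWX], $U\ge0$ is $C^2$, $H>0$ is lower semicontinuous, and both have compact sublevel sets. For $\mu$ in the nonempty compact convex set $\mathcal Q=\{\mu(H)\le M\}$, they assume
$$L_\mu U\le-\kappa_0H+\sum_ic_iH^{\alpha_i}\mu(H)^{\beta_i}+c_0,\qquad c_0+\sum_ic_iM^{\alpha_i+\beta_i}\le\kappa_0M,$$
with $\kappa_0>0$, $\alpha_i\in[0,1)$ and $c_0,c_i,\beta_i\ge0$. Replace $\mu(H)$ by $M$, and bound the resulting concave function of $H$ by its tangent at $M$. This gives $L_\mu U\le\kappa(M-H)$ with $\kappa>0$.

They also assume that $\mu\mapsto(a,b)(\cdot,\mu)$ is continuous from $\mathcal Q$ into $L^\infty_{\rm loc}\times L^p_{\rm loc}$, $p>d$, with $a$ continuous and positive definite. By compactness, (R1) holds with $O=\mathbb R^d$. Condition (R2) holds along all weakly convergent sequences.

Let $P:\mathcal P\to\mathcal Q$ be a continuous retraction. One is obtained by injecting $\mathcal P$ affinely and continuously into $\ell^2$ and projecting. Apply Corollary 7 to the coefficients $(b,\sigma)(x,P\mu)$, with $V=U$, the continuous minorant $\inf_y(H(y)+|x-y|)$ of $H$, and a large level. We obtain a law $\mu$ that is stationary for the equation frozen at $P\mu$.

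Itô's formula for the bounded function $j(1-e^{-U/j})$ gives $\int e^{-U/j}H\,d\mu\le M$. Letting $j\to\infty$ yields $\mu\in\mathcal Q$. Hence $P\mu=\mu$, which proves their main existence theorem.

### 5.3. Critical singular drifts

**Corollary 8.** *Let $q\ge2$, $\gamma>0$, $p=q-1+\gamma$ and $b=b_0+b_1$. Assume (R2) with $O=\mathbb R^d$ on balls of $\mathcal P_p$. Assume that, for some $\delta,\kappa,C>0$ and all $\mu\in\mathcal P_p$,*
$$\delta I\le a\le\delta^{-1}I,\qquad |b_0(x,\mu)|\le C(1+|x|+\|\mu\|_p)^\gamma,$$
$$\int|x|^{q-2}\langle x,b_0(x,\mu)\rangle\,\mu(dx)\le C-\kappa\|\mu\|_p^p .$$
*Assume also that*
$$\lim_{N\to\infty}\sup_{\mu\in\mathcal P_p}\big\|b_1(\cdot,\mu)1_{\{|b_1(\cdot,\mu)|>N\}}\big\|_{\tilde L^d}=0. \tag{8}$$
*Then (1) has a stationary distribution in $\mathcal P_p$.*

*Proof.* Condition (R1) is clear. Take the fixed centre $0$ and $\Phi=\|\nu\|_p^p/M^p$, with $M\ge1$ to be chosen.

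Let $\mu$ be admissible and compactly supported, with $\|\mu\|_p=M$. To verify (L), it suffices to find $f\in C^2$ with $f\ge0=f(0)$ and $\int L_\mu f\,d\mu<0$. We can then take $V$ to be $f$ plus a small positive multiple of $|x|^2$.

Suppose there is no such $f$. Then Lemma 4(a) applies with $U=\mathbb R^d\setminus\{0\}$ and $\ell=q-1$. By (8),
$$\int w|b_1|\,d\mu\le CN_\varepsilon M^{q-1}+C\varepsilon\Big(M^p+\int w|b_1|\,d\mu\Big),$$
where $C$ does not depend on $\varepsilon,M,\mu$, and $N_\varepsilon$ depends only on $\varepsilon$. The last integral is finite and can be absorbed for small $\varepsilon$. Since $|x|^{q-1}\le w$, we get
$$\int L_\mu|x|^q\,d\mu\le-(q\kappa-C\varepsilon)M^p+C(1+N_\varepsilon)M^{q-1}.$$
Choose $\varepsilon$ small and then $M$ large. The right side is negative, a contradiction. So (L) holds.

Now let $\mu$ be given by Theorem 1. By (2), Lemma 4(b) applies with $U=B_s$ and $\ell=0$. Since $b_0(\cdot,\mu)\in L^1(\mu)$, the same absorption bounds $\int\rho|b_1|\,d\mu$ uniformly in $s$. Thus $b_1(\cdot,\mu)\in L^1(\mu)$, and (ii) holds. ∎

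Condition (8) holds for drifts bounded in $\tilde L^s$ with $s>d$. It also holds for $b_1=K*\mu$ with $K\in L^d$.

Taking $\gamma=r_1$ and $q=2+r_2-r_1$ recovers the singular theorem of [Z] for $r_1>0$, with no continuity or Sobolev assumption on $\sigma$ in $x$. The case $r_1=0$ must be excluded there as well: for $b_0=-b_1=-x/\sqrt{1+|x|^2}$ and $\sigma=I$, the solution is Brownian motion.

**The exponent $d$ is optimal.** Let $d\ge2$, $\sigma=I$, $b_0=-x$ and $b_1=-d\,x|x|^{-2}1_{\{x\ne0\}}$. Then (8) holds with $\tilde L^s$ in place of $\tilde L^d$, for every $s<d$.

By the occupation times formula, any solution spends zero time at the origin. Itô's formula then shows that $|X_t|^2+d\cdot t$ is a nonnegative local supermartingale. Conditioning on $X_0$ gives $d\cdot t\le|X_0|^2$ for all $t$, which is impossible. So there is no stationary distribution.

## 6. Multiplicity

In this section $p\ge2$, $\sigma$ is bounded, and $(\sigma,0)$ is regular on balls of $\mathcal P_p$. For instance, $\sigma$ may be continuous and degenerate, or it may be a measurable, uniformly elliptic function of $x$. All drifts below are jointly continuous on the product of $\mathbb R^d$ with a ball of $\mathcal P_p$, by uniform integrability. Hence the coefficients are regular.

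### 6.1. Small noise

**Corollary 9.** *Let $b(x,\mu)=\int k(x,y)\,\mu(dy)$, where $k\in C^1$ and $|\nabla k|\le C(1+|x|+|y|)^{p-2}$. Let $z_0$ be an isolated zero of $F(z)=k(z,z)$ with nonzero index. Suppose that, for some $\kappa>0$,*
$$\langle u,k(z_0+u,z_0)\rangle\le-\kappa(|u|^2+|u|^p),\qquad u\in\mathbb R^d .$$
*For each $r>0$ there is $s>0$ such that, whenever $\|\sigma\|_\infty\le s$, equation (1) has a stationary distribution with $\int|x-z_0|^p\,d\mu\le r^p$.*

The point $z_0$ may be a saddle or a source of $F$.

*Proof.* Take $z_0=0$. Let $\mu=\tau_z\nu$ with $|z|,\|\nu\|_p\le\delta\le1$. We claim that, for small $\delta$,
$$|b(z+u,\mu)-b(z,\mu)-k(u,0)|\le\tfrac\kappa2\big(|u|+|u|^{p-1}\big). \tag{9}$$
For $|u|\le1$, this holds because $k(0,0)=0$ and $\nabla_xb(z+\cdot,\mu)\to\nabla_xk(\cdot,0)$ uniformly on $\bar B_1$ as $\delta\to0$. For $|u|\ge1$, the bound on $\nabla k$ and Hölder's inequality bound the left side by $C\delta|u|^{p-2}$.

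Shrink $\delta$ so that $2\delta\le r$ and $F$ has no other zero in $\bar B_\delta$. Take
$$D=B_\delta,\qquad G(z,\nu)=b(z,\tau_z\nu),\qquad \Phi(\nu)=\|\nu\|_p^p/\eta^p .$$
Since $G(z,\delta_0)=F(z)$, condition (D) holds for small $\eta\le\delta$.

If $G(z,\nu)=0$, then (9) gives $L_\mu|x-z|^2\le s^2-\kappa|x-z|^p$. With $s^2=\kappa\eta^p$, this implies both (L) and (i). ∎

Zhang's one-dimensional example is $k(x,y)=-\beta x(x-a_1)(x-a_2)-\alpha(x-y)$, with $\beta>0$ and $a_1a_2<0$. At each of the three zeros,
$$k(x,z_0)=-(x-z_0)\big(\alpha+\beta P(x)\big),$$
where $P$ is a monic quadratic with $P\ge-(a_1-a_2)^2/4$. So for small noise there are three stationary distributions as soon as $\alpha>\beta(a_1-a_2)^2/4$. Under a stronger condition on $\alpha$, [Z] obtains two, and obtains a third only when $a_1=-a_2$ and $\sigma$ is constant.

The index assumption cannot be dropped. Take $d=1$, $k(x,y)=y-x+\frac12\sin^2x$, and constant $\sigma\ne0$. All the other hypotheses hold at $z_0=0$ with $p=2$. A stationary solution has constant mean, so it would satisfy $\mathbb E\sin^2X_t=0$ for all $t$. This is impossible.

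### 6.2. Strong coupling

We now use the mean velocity $G(z,\nu)=\int b(x,\mu)\,\mu(dx)$, where $\mu=\tau_z\nu$.

**Observation.** Suppose that $\int L_\mu|x-z|^2d\mu\le C$ whenever $G(z,\nu)=0$, where $C>0$. Fix $\delta>0$. Then the requirement in (L) is met at all pairs with $|m_\nu|=\delta$. Indeed, take
$$V=|x-z|^2+A\langle m_\nu,x-z\rangle,\qquad A=C/(\varepsilon\delta^2).$$
Then $V\ge0$ outside $B_{A\delta}(z)$ and $\mu(V)\ge A\delta^2$. Since $G=0$, we have $\int L_\mu V\,d\mu\le C\le\varepsilon\mu(V)$.

**Corollary 10.** *Let $b=F-K*\mu$, where $F,K$ are continuous, $K$ is odd, and $|F|+|K|\le C(1+|x|^{p-1})$. Let $D$ be bounded and open, with $F\ne0$ on $\partial D$ and $\deg(F,D,0)\ne0$. There is $r_0=r_0(F,D,p)>0$ with the following property. If*
$$\langle x-y,F(x)-F(y)-K(x-y)\rangle+\|\sigma\|_\infty^2\le\kappa\,(r^p-|x-y|^p) \tag{10}$$
*for all $x,y$, for some $\kappa>0$ and $0<r\le r_0$, then there is a stationary distribution with $\int|x-z|^p\,d\mu\le(2r)^p$ for some $z\in D$.*

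*Proof.* Let $\Phi(\nu)=\max\big(|m_\nu|/r,\ \|\nu\|_p^p/(2r)^p\big)$, with $\Phi=\infty$ off $\mathcal P_p$. Since $K$ is odd, $G(z,\nu)=\mu(F)$. This is continuous, and it tends to $F(z)$ uniformly on $\bar D\times\mathcal K$ as $r\to0$. So (D) holds for $r\le r_0$.

If $G=0$, then symmetrization, (10) and Jensen's inequality give
$$\int L_\mu|x-z|^2d\mu\le\kappa\Big(r^p-\iint|x-y|^p\,d\mu\,d\mu\Big)\le\kappa\Big(r^p-\int|x-m_\mu|^p\,d\mu\Big).$$
This is always at most $\kappa r^p$. It is nonpositive when $\|\nu\|_p=2r$, because $|m_\nu|\le r$. The Observation handles $|m_\nu|=r$, so (L) holds.

Finally, (10), the growth bounds and Young's inequality give $\langle x,F(x)-K(x-y)\rangle\le C(1+|y|^p)$. Hence $\langle x,b(x,\mu)\rangle\le C_\mu$, and (i) holds. ∎

**Example with $3^d$ stationary distributions.** Let $F_i(x)=x_i-x_i^3+h_i(x)$, where $h$ is any continuous vector field with $|h_i|\le1/3$. Let $K(u)=\theta|u|^2u$.

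Consider the $3^d$ boxes whose sides are chosen from $(-2,-0.6)$, $(-0.5,0.5)$ and $(0.6,2)$. At the endpoints, $|t-t^3|>1/3$. Deforming $h$ to $0$ therefore shows that $F$ has degree $\pm1$ on each box.

For $\theta\ge1$, condition (10) holds with $p=4$, $\kappa=\theta/2$ and $r^4=2(C_d+\|\sigma\|_\infty^2)/\theta$. The boxes are a positive distance apart. So there are at least $3^d$ stationary distributions once $\theta\ge C_F(1+\|\sigma\|_\infty^2)$.

### 6.3. An explicit threshold

**Corollary 11.** *Let $d=1$, $p=4$ and $b(x,\mu)=x-x^3-K*\mu(x)$. Suppose that $K\in C^1$ is odd, $K'\ge\theta>1$, and $|K(u)|\le C(1+|u|^3)$. If*
$$\|\sigma\|_\infty^2\le\frac{\theta-1}3,$$
*then (1) has at least three stationary distributions. With $z_*=6^{-1/2}$, their means lie in $(-\infty,-z_*)$, $(-z_*,z_*)$ and $(z_*,\infty)$ respectively.*

*Proof.* Put $\omega=\theta-1$ and $m_j=\int u^j\,d\nu$. We take $v$ slightly larger than $1/6$, and then $\delta>0$ small. Let
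$$\Phi(\nu)=\max\Big(\frac{|m_1|}\delta,\ \frac{m_2}v,\ \frac{m_4}{3v^2}\Big),$$
with $\Phi=\infty$ off $\mathcal P_4$. On $\mathcal K$ we have $|m_3|\le\sqrt{m_2m_4}\le\sqrt3\,v^{3/2}<1$.

The function $x\mapsto b(x,\mu)+\omega x$ is nonincreasing, which gives (i). When $G=0$, Chebyshev's covariance inequality also gives
$$\int(x-z)^jb\,d\mu\le-\omega(m_{j+1}-m_jm_1),\qquad j=1,3 .$$
Consequently,
$$\int L_\mu(x-z)^2d\mu\le2\omega\big(\tfrac16-m_2+\delta^2\big),\qquad \int L_\mu(x-z)^4d\mu\le\omega\,(2v-4m_4+4\delta).$$
Since $v>1/6$, for small $\delta$ the first bound is negative when $m_2=v$, and the second is negative when $m_4=3v^2$. The Observation handles $|m_1|=\delta$. So (L) holds.

Since $K$ is odd,
$$G(z,\nu)=z-z^3+(1-3z^2)m_1-3zm_2-m_3 .$$
On $\mathcal K$ this is negative at $z=2$. At $z=z_*\pm\delta$ it is at least
$$z_*\big(\tfrac56-3v\big)-\sqrt3\,v^{3/2}-C\delta .$$
As $v\to1/6$ and $\delta\to0$, this tends to $z_*\big(\frac13-\frac{\sqrt3}6\big)>0$. The signs are reversed at the opposite points.

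Hence (D) holds on each of the intervals $(-2,-z_*-\delta)$, $(-z_*+\delta,z_*-\delta)$ and $(z_*+\delta,2)$. Apply Theorem 1 to each, and use $|m_\mu-z|\le\delta$. ∎

The linear order in $\theta$ is optimal. For $K(u)=\theta u$ and constant $\sigma$, Dawson [D] proved uniqueness for $\sigma\ge\sigma_c$. At $\sigma_c$, the moments of the symmetric stationary law satisfy $2\theta m_2=\sigma_c^2$. Stationarity gives $m_4+(\theta-1)m_2=\sigma_c^2/2$. Thus $m_2^2\le m_4=m_2$, and so $\sigma_c^2\le2\theta$.

## References

[A] A. Alecio, Phase transitions of McKean–Vlasov SDEs in multi-well landscapes, arXiv:2307.16846.

[AC] J.-P. Aubin, A. Cellina, *Differential Inclusions*, Springer, 1984, §1.12.

[BSY] J. Bao, M. Scheutzow, C. Yuan, Existence of invariant probability measures for functional McKean–Vlasov SDEs, *Electron. J. Probab.* 27 (2022).

[BW] J. Bao, J. Wang, Stationary distributions of McKean–Vlasov SDEs with jumps: existence, uniqueness, and multiplicity, arXiv:2504.15898.

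[BKRS] V. I. Bogachev, N. V. Krylov, M. Röckner, S. V. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations*, AMS, 2015.

[BRS] V. I. Bogachev, M. Röckner, S. V. Shaposhnikov, Convergence in variation of solutions of nonlinear Fokker–Planck–Kolmogorov equations to stationary measures, *J. Funct. Anal.* 276 (2019).

[D] D. A. Dawson, Critical dynamics and fluctuations for a mean-field model of cooperative behavior, *J. Stat. Phys.* 31 (1983), 29–85.

[GPV] I. M. Gamba, V. Panferov, C. Villani, On the Boltzmann equation for diffusively excited granular media, *Comm. Math. Phys.* 246 (2004).

[HSS] W. Hammersley, D. Šiška, Ł. Szpruch, McKean–Vlasov SDEs under measure dependent Lyapunov conditions, *Ann. Inst. H. Poincaré Probab. Statist.* 57 (2021).

[HS] S. Hart, D. Schmeidler, Existence of correlated equilibria, *Math. Oper. Res.* 14 (1989).

[HT] S. Herrmann, J. Tugaut, Non-uniqueness of stationary measures for self-stabilizing processes, *Stochastic Process. Appl.* 120 (2010), 1215–1246.

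[HWX] S. Hua, T. Wang, L. Xie, Long-time behavior of McKean–Vlasov stochastic systems with singular coefficients, arXiv:2609.27267.

[LQYZ] C. Liu, B. Qu, J. Yao, Y. Zhi, Connecting orbits in cooperative McKean–Vlasov SDEs, arXiv:2407.18853.

[T] D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, *Electron. J. Probab.* 21 (2016).

[V] C. Villani, *Topics in Optimal Transportation*, AMS, 2003.

[Z] S.-Q. Zhang, Existence and non-uniqueness of stationary distributions for distribution dependent SDEs, *Electron. J. Probab.* 28 (2023). Comparisons refer to the arXiv version of May 2021.
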